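\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\Evla}{\mathcal{E}_{\rm Vla}}
\newcommand{\evla}{e_{\rm Vla}}
\newcommand{\Ecan}{\mathcal{E}_{\rm Can}}
\newcommand{\ecan}{e_{\rm Can}}
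\newcommand{\hcl}{h_{\rm cl}}
\newcommand{\FK}{F_{\rm Kac}}
\newcommand{\FI}{F_{\rm int}}

\title[Fermions at positive temperature with general interactions]{Large fermionic systems at positive temperature with general interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ trapped fermions at positive temperature, with coupling constant $1/N$ and $\hbar\sim N^{-1/d}$. We prove the entropy inequality conjectured by Lewin, Madsen and Triay, under a tightness condition which cannot be omitted. We derive Thomas-Fermi theory with no assumption on the sign of the Fourier transform of the interaction. All the Husimi functions converge strongly, for any states whose free energy is minimal up to $o(N)$. We also identify the limit for interactions of range $N^{-\eta}$, for every $\eta>0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
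\tableofcontents

This article deals with $N$ confined fermions at a fixed temperature $T=1/\beta$, interacting through a pair potential $w/N$, when $N\to\infty$ and $\hbar^dN\to\rho$. Lewin, Madsen and Triay~\cite{LMT} proved that the limit is described by Thomas-Fermi theory at temperature $T$, provided that $\widehat w\geq0$. They conjectured a Fatou-type inequality for the entropy which would remove this hypothesis. We prove the inequality and obtain the limit for general interactions.

The hypothesis $\widehat w\geq 0$ makes the limiting problem strictly convex, so it excludes gravitation and the coexistence of phases. It is not needed at $T=0$, where the general case is due to Fournais, Lewin and Solovej~\cite{FLS}, after the works~\cite{LieSim,LieYau} on atoms and stars; see also~\cite{Cardenas} for rates. At $T>0$, atoms were studied in~\cite{NarThi}. Gravitating fermions in a box were treated by Hertel and Thirring~\cite{HerThi}, by a division into cells which does not use the sign of $\widehat w$; see~\cite{Baumgartner,Messer} for the equilibrium states of this model. For classical particles, general interactions are handled through the affinity of the mean entropy~\cite{MesSpo}. For fermions, that argument misses the term $(1-m)\log(1-m)$ in the limiting entropy.

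Interactions of range $N^{-\eta}$ are covered in~\cite{LMT} for $\eta<1/d$ if $\widehat w\geq0$, and for $\eta>1/d$ if $d\geq3$. At $T=0$, Gamet~\cite{Gamet} has recently treated attractive potentials for $d\leq 2$ and $\eta<1/(d(d+1))$. We find the limit in all dimensions, for superstable potentials when $\eta\leq 1/d$ and for non-negative ones when $\eta>1/d$. For $0<\eta<1/d$ the formula of~\cite{LMT} can fail without $\widehat w\geq0$. It has to be replaced by a variational formula of the type found by Gates and Penrose~\cite{GatPen} in the van der Waals limit~\cite{LebPen,Lieb66}. For $\eta=1/d$ we get a local density approximation in the spirit of Marchioro and Presutti~\cite{MarPre}.

Our method is to measure a few particles in phase space \emph{before} comparing the entropy with that of a quasi-free state. The measurement costs $O(\log N)$ per particle, and it reveals in which component of the de Finetti mixture the system lies. Conditioning on a few variables to remove correlations is a known idea for classical and quantum spin systems~\cite{RagTan,BraHar,JKR}. Here it is combined with the Fermi-Dirac entropy, whose uniform convexity also gives the strong convergence of states. The upper bound uses a positive-temperature version of Lieb's variational principle~\cite{Lieb81}.

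Section~\ref{sec:results} contains the models and the statements. Trial states are constructed in Section~\ref{sec:trial}. The entropy inequality is proved in Section~\ref{sec:entropy}, the mean-field limit in Section~\ref{sec:MF}, and the short-range limits in Section~\ref{sec:short}.

\section{Models and main results}\label{sec:results}

\subsection{The semi-classical functionals}
We fix $d\geq1$ and $\rho,\beta>0$, and write $V_\pm=\max(\pm V,0)$. We always assume that, for some $0<\beta_0<\beta$,
\begin{equation}\label{eq:H}
A\in L^2_\loc,\quad V_+\in L^1_\loc,\quad V_-\in L^{1+d/2}+L^\infty,\quad \int_{\R^d}e^{-\beta_0V_+}<\infty.
\end{equation}
In the mean-field limit, the interaction will only satisfy
\begin{equation}\label{eq:W}
w\text{ is even},\qquad w_+\in L^1_\loc,\qquad w_-\in L^{1+d/2}+L^\infty.
\end{equation}
Points of the phase space are denoted by $z=(x,p)$. All integrals and norms on $\R^{2d}$ refer to the measure $\mathrm{d}z=(2\pi)^{-d}\id x\id p$. The set
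$$\cK=\Big\{m\ :\ 0\leq m\leq 1,\ \int m\id z\leq\rho\Big\}$$
is compact and metrizable for the weak-$*$ topology of $L^\infty(\R^{2d})$. Let
$$\rho_m(x)=\frac1{(2\pi)^d}\int m(x,p)\id p,\qquad D_w(\nu)=\iint w(x-y)\nu(x)\nu(y)\id x\id y,$$
and $s(t)=t\log t+(1-t)\log(1-t)$. The Vlasov functional is
$$\Evla(m)=\int\big(|p+A(x)|^2+V(x)\big)m\id z+\frac1{2\rho}D_w(\rho_m)+\frac1\beta\int s(m)\id z.$$
We set it equal to $+\infty$ unless $\int\hcl m<\infty$, where $\hcl=|p+A|^2+V_+$. In the latter case $\rho_m\in L^{1+2/d}$, and $s(m)$ is integrable because
\begin{equation}\label{eq:Young}
0\geq s(t)\geq ct-e^c\qquad\text{for all }t\in[0,1],\ c\in\R.
\end{equation}
We call $\cM$ the set of minimizers for
$$\boxed{\evla=\inf\Big\{\Evla(m)\ :\ m\in\cK,\ \int m\id z=\rho\Big\}.}$$

The free energy of the ideal Fermi gas at density $t\geq0$ is
$$F(t)=\min\Big\{\int\Big(p^2n+\frac{s(n)}\beta\Big)\frac{\mathrm{d}p}{(2\pi)^d}\ :\ 0\leq n\leq1,\ \int n\,\frac{\mathrm{d}p}{(2\pi)^d}=t\Big\}.$$
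The minimizer is $n_t(p)=(1+e^{\beta(p^2-F'(t))})^{-1}$, with $n_0=0$. The function $F$ is convex and continuous, $F(0)=0$ and $F(t)\leq Ct^{1+2/d}$. Its Legendre transform $F^*(\mu)=\sup_{t\geq0}(\mu t-F(t))$ lies between $0$ and $Ce^{\beta\mu}$. The Thomas-Fermi functional is
$$\mathcal{E}_{\rm TF}(\nu)=\int\big(F(\nu)+V\nu\big)+\frac1{2\rho}D_w(\nu),$$
and $\mathcal{E}_{\rm TF}(\rho_m)\leq\Evla(m)$.

\subsection{The $N$-body problem and its limit}
Let $\Pi=-i\hbar\nabla+A$. We define
$$H_N=\sum_{j=1}^N\big(\Pi_j^2+V(x_j)\big)+\frac1N\sum_{1\leq j<k\leq N}w(x_j-x_k)$$
on $\bigwedge^NL^2(\R^d)$ by its quadratic form. The free energy of a state $\Gamma$ is
$$\Ecan(\Gamma)=\tr H_N\Gamma+\beta^{-1}\tr\Gamma\log\Gamma,$$
understood as $+\infty$ when $\tr H_N\Gamma=\infty$. Its minimum is attained at the Gibbs state and equals
$$\boxed{\ecan(\hbar,N)=-\beta^{-1}\log\tr e^{-\beta H_N}.}$$
All limits in $N$ are taken with $\hbar^dN\to\rho$. The one-particle density matrix $\Gamma^{(1)}$ has trace $N$, and its density is $\rho_\Gamma$. The pair density $\rho^{(2)}_\Gamma$ has mass $N(N-1)$. We call $q_\Gamma$ the probability density of $x_1-x_2$, so that the interaction energy is $\frac{N-1}2\int wq_\Gamma$.

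Fix a real and even $f\in C_c^\infty(\R^d)$ with $\|f\|_{L^2}=1$. Let $P_z$ be the projection onto the coherent state
$$f_z(y)=\sigma^{-d/2}f\Big(\frac{y-x}\sigma\Big)e^{ip\cdot y/\hbar},\qquad \hbar\ll\sigma\ll1.$$
One may keep the usual choice $\sigma=\sqrt\hbar$, except in Section~\ref{sec:Kac}. The Husimi functions
$$m^{(k)}_\Gamma(z_1,\dots,z_k)=\frac{N!}{(N-k)!}\tr\big(P_{z_1}\otimes\cdots\otimes P_{z_k}\otimes\one\big)\Gamma$$
take values in $[0,1]$. A Borel probability measure $\cP$ on $\cK$ is the \emph{de Finetti measure} of a sequence $(\Gamma_N)$ if
$$m^{(k)}_{\Gamma_N}\rightharpoonup\int_\cK m^{\otimes k}\id\cP(m)\qquad\text{weakly-$*$ in $L^\infty$, for all $k\geq1$.}$$
Every sequence has a subsequence which admits a de Finetti measure, see~\cite[Section~2]{FLS} and~\cite[Section~4.3]{LMT}.

\subsubsection{The entropy inequality}
Our first result does not involve the Hamiltonian.

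\begin{theo}[Entropy inequality]\label{thm:entropy}
Let $(\Gamma_N)$ be any sequence of states with de Finetti measure $\cP$, and let
$$s_\infty=\lim_{R\to\infty}\limsup_{N\to\infty}\int_{|z|>R}\big|s\big(m^{(1)}_{\Gamma_N}\big)\big|\id z.$$
Then
\begin{equation}\label{eq:entropy}
\boxed{\liminf_{N\to\infty}\hbar^d\tr\Gamma_N\log\Gamma_N\geq\int_\cK\Big(\int s(m)\id z\Big)\id\cP(m)-s_\infty.}
\end{equation}
We have $s_\infty=0$ as soon as $\int|z|^a\,m^{(1)}_{\Gamma_N}\id z$ is bounded for some $a>0$.
\end{theo}

\begin{rem}
For $s_\infty=0$ this is the inequality conjectured in~\cite[Remark~6]{LMT}. (The factor $(2\pi)^{-d}$ is not displayed there; including it makes the inequality stronger.) The term $s_\infty$ cannot be dropped for arbitrary sequences. Indeed, replace $\Gamma_N$ by $(1-\frac1N)\Gamma_N+\frac1N\Gamma_N'$, where $\Gamma_N'$ has entropy at least $N^3$. This does not change $\cP$, but the left side of~\eqref{eq:entropy} becomes $-\infty$.
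\end{rem}

\subsubsection{The mean-field limit}
We can now state the main theorem.

\begin{theo}[Mean-field limit]\label{thm:MF}
Assume~\eqref{eq:H} and~\eqref{eq:W}. Then $\cM\neq\emptyset$ and
\begin{equation}\label{eq:limit}
\boxed{\lim_{N\to\infty}\hbar^d\ecan(\hbar,N)=\evla.}
\end{equation}
Let $(\Gamma_N)$ be a sequence of states such that
\begin{equation}\label{eq:approx}
\Ecan(\Gamma_N)=\ecan(\hbar,N)+o(N),
\end{equation}
and extract any subsequence which has a de Finetti measure $\cP$. Then $\cP(\cM)=1$ and
\begin{align}
m^{(k)}_{\Gamma_N}&\to\int_\cM m^{\otimes k}\id\cP(m)\quad\text{strongly in $L^1(\R^{2dk})$, for all $k$,}\label{eq:cv_husimi}\\
\hbar^d\rho_{\Gamma_N}&\to\int_\cM\rho_m\id\cP(m)\quad\text{strongly in $L^1\cap L^{1+2/d}(\R^d)$,}\label{eq:cv_density}\\
\hbar^d\tr\Gamma_N\log\Gamma_N&\to\int_\cM\Big(\int s(m)\id z\Big)\id\cP(m).\label{eq:cv_entropy}
\end{align}
Conversely, every Borel probability measure on $\cM$ is the de Finetti measure of a sequence satisfying~\eqref{eq:approx}.
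\end{theo}

\begin{rem}
The result improves~\cite[Theorem~2]{LMT} even when $\widehat w\geq0$. For $k\geq2$, that theorem gives weak convergence and needs an error $o(1)$ in~\eqref{eq:approx}. Our assumptions on $A$, $V$ and on the size of $w$ are also weaker. When there are several minimizers, we do not determine which $\cP$ is selected by the exact Gibbs state. By the converse statement, this cannot be decided at order $N$.
\end{rem}

\begin{exa}[Gravitating fermions in a magnetic field]
Theorem~\ref{thm:MF} applies in $d=3$ to $w(x)=-|x|^{-1}$, $V(x)=|x|^2$ and $A(x)=\frac12B\times x$, at every temperature and for every constant field $B$.
\end{exa}

\subsubsection{Short-range interactions}
We now replace $w$ in $H_N$ by
$$w_N(x)=N^{d\eta}w(N^\eta x),\qquad\eta>0.$$
For $\eta\leq1/d$ we assume that $w$ is even and continuous, and that there are $a,c>0$ such that
\begin{equation}\label{eq:S}
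|w(x)|\leq\frac{C}{(1+|x|)^{d+2a}},\qquad D_w(\tau)\geq c\sum_{j\in\Z^d}\tau\big(j+[0,1)^d\big)^2
\end{equation}
for all finite positive measures $\tau$. The second condition is superstability. It holds if $w=w_1+w_2$ with continuous $w_1,w_2$ such that $w_1\geq0$, $w_1(0)>0$ and $\widehat{w_2}\geq0$.

Two local free energies will appear. The first one is
$$\FK(t)=\inf_{\langle\tau\rangle=t}\Big\langle F(\tau)+\frac1{2\rho}\,\tau\,(w*\tau)\Big\rangle.$$
The infimum is over bounded functions $\tau\geq0$ which are $L\Z^d$-periodic for some $L>0$, and $\langle\cdot\rangle$ is the mean value. By Jensen's inequality and~\eqref{eq:S},
\begin{equation}\label{eq:Kac_bounds}
F(t)\leq\FK(t)\leq F(t)+\frac{t^2}{2\rho}\int w.
\end{equation}
The function $\FK$ is convex. To see this, use two profiles in complementary slabs of a large cube and periodize. The boundary terms vanish as the cube grows, and the mean is corrected by a factor tending to one. By~\eqref{eq:Kac_bounds}, $\FK$ is then continuous on $[0,\infty)$.

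For the second one, let $U(y)=w(\rho^{1/d}y)$. Let $H_{n,L}=-\sum_j\Delta_j+\sum_{j<k}U(y_j-y_k)$ act on $n$ fermions in a cube of side $L$, with Dirichlet conditions. The potential $U$ is stable and tempered. By the existence of the thermodynamic limit and the equivalence of ensembles (\cite{Fisher}, \cite[Section~3.5]{Ruelle}), the function
$$\FI(t)=-\lim_{\substack{L\to\infty\\ n/L^d\to t}}\frac{\log\tr e^{-\beta H_{n,L}}}{\beta L^d}$$
exists, is convex and continuous with $\FI(0)=0$, and
\begin{equation}\label{eq:pressure}
\mathsf{p}_L(\mu):=\frac1{\beta L^d}\log\sum_{n\geq0}e^{\beta\mu n}\tr e^{-\beta H_{n,L}}\underset{L\to\infty}\longrightarrow\FI^*(\mu).
\end{equation}
Stability also gives $0\leq\mathsf{p}_L(\mu)\leq Ce^{\beta\mu}$.

\begin{theo}[Short-range limits]\label{thm:short}
Assume~\eqref{eq:H}. If $\eta\leq1/d$, let $w$ be as in~\eqref{eq:S}. If $\eta>1/d$, let $0\leq w\in L^1(\R^d)$ be even. Set
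$$\Phi=\begin{cases}\FK&\text{if }0<\eta<1/d,\\ \FI&\text{if }\eta=1/d,\\ F&\text{if }\eta>1/d.\end{cases}$$
Then
\begin{equation}\label{eq:LDA}
\boxed{\lim_{N\to\infty}\hbar^d\ecan(\hbar,N)=\min_{\substack{0\leq\nu\in L^1\cap L^{1+2/d}\\ \int\nu=\rho}}\int_{\R^d}\big(\Phi(\nu)+V\nu\big).}
\end{equation}
If $(\Gamma_N)$ satisfies~\eqref{eq:approx}, then $\hbar^d\rho_{\Gamma_N}$ converges, up to a subsequence, weakly in $L^1\cap L^{1+2/d}$ to a minimizer. For $\eta>1/d$, the limits \eqref{eq:cv_husimi}--\eqref{eq:cv_entropy} hold as for $w=0$.
\end{theo}

\begin{rem}[Failure of the contact interaction]
Write $\widehat w(\xi)=\int we^{-i\xi\cdot x}$. If $\widehat w\geq0$, the upper bound in~\eqref{eq:Kac_bounds} is an equality and we find the interaction $(\int w)\delta_0$ of~\cite[Theorem~8]{LMT}. Suppose instead that $d\geq3$ and $\widehat w(\xi)<0$ for some $\xi$, which we may take in $\mathbb{Q}^d\setminus\{0\}$. The profile $t(1+\cos\xi\cdot x)$ gives
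$$\FK(t)\leq Ct^{1+2/d}+\frac{t^2}{2\rho}\Big(\widehat w(0)+\frac{\widehat w(\xi)}2\Big).$$
Hence the upper bound in~\eqref{eq:Kac_bounds} is strict for all $t$ larger than some $t_0$. For $V=\kappa^2|x|^2$, the minimizer of the contact model solves $F'(\nu)+\widehat w(0)\nu/\rho=\mu-\kappa^2|x|^2$. If $\nu\leq t_0$, then $\mu\leq C$ and $\rho\leq C\kappa^{-d}$. So for large $\kappa$ the limit~\eqref{eq:LDA} lies strictly below the minimum of the contact model. Within the class~\eqref{eq:S} and for $d\geq3$, the contact model is thus valid for all traps if and only if $\widehat w\geq0$.
\end{rem}

\begin{rem}
For $\eta\leq 1/d$ we do not treat singular potentials, nor potentials which are not superstable. In this range, Theorem~\ref{thm:short} therefore does not contain all the positive-type potentials of~\cite[Theorem~8]{LMT}.
\end{rem}

\section{Construction of trial states}\label{sec:trial}

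We first recall some formulas for coherent states. Let $\phi_\sigma=\sigma^{-d}f(\cdot/\sigma)^2$ and
$$\Op(b)=\hbar^{-d}\int b(z)P_z\id z,\qquad m_\gamma(z)=\langle f_z,\gamma f_z\rangle.$$
Then $\Op(1)=\one$, $\hbar^d\rho_{\Op(b)}=\rho_b*\phi_\sigma$ and $\rho_{m_\gamma}=\hbar^d\rho_\gamma*\phi_\sigma$. If $\varphi\leq0$ is convex and continuous on $[0,1]$, Jensen's inequality gives the Berezin-Lieb inequalities
\begin{equation}\label{eq:BL}
\hbar^d\tr\varphi(\gamma)\geq\int\varphi(m_\gamma)\id z,\qquad\hbar^d\tr\varphi(\Op(b))\leq\int\varphi(b)\id z
\end{equation}
for $0\leq\gamma\leq1$ of trace class and $0\leq b\leq1$ integrable. Finally,
\begin{equation}\label{eq:Pi}
\Pi f_z=(p+A(x))f_z+r_z,
\end{equation}
where $\langle f_z,r_z\rangle$ does not depend on $p$, and
$$\|r_z\|^2=\int|A(y)-A(x)|^2\phi_\sigma(y-x)\id y+\frac{\hbar^2}{\sigma^2}\|\nabla f\|_{L^2}^2$$
is a function of $x$ which tends to $0$ in $L^1_\loc$.

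The next lemma adds an entropy bound to Lieb's variational principle~\cite{Lieb81}. The weights in the proof are those of rejective sampling in statistics~\cite{Hajek,CDL}.

\begin{lem}[Canonical states with a given density matrix]\label{lem:Lieb}
Let $\gamma\geq0$ have finite rank, with $\|\gamma\|<1$ and $\tr\gamma=N$. There is an $N$-particle state $\Gamma$ such that $\Gamma^{(1)}=\gamma$,
$$\tr\Gamma\log\Gamma\leq\tr s(\gamma)+\log(2N+3)$$
and $\rho^{(2)}_\Gamma(x,y)\leq\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2$.
\end{lem}

\begin{proof}
Write $\gamma=\sum_{i=1}^M\lambda_i|u_i\rangle\langle u_i|$ with $0<\lambda_i<1$, so that $M>N$. For $t\in\R^M$ and $I\subset\{1,\dots,M\}$, let $t(I)=\sum_{i\in I}t_i$ and $e_n=\sum_{|I|=n}e^{t(I)}$. The function $\log e_N-\lambda\cdot t$ is invariant under adding a constant to all the $t_i$. It is at least $\max_{|I|=N}t(I)-\lambda\cdot t$, which is homogeneous of degree one and positive for non-constant $t$. Hence it has a minimum. At this point the probability $\omega(I)=e^{t(I)}/e_N$ on the sets of size $N$ satisfies $\omega(i\in I)=\lambda_i$. Let $\Gamma$ be the mixture of the Slater determinants $\bigwedge_{i\in I}u_i$ with weights $\omega(I)$. Then $\Gamma^{(1)}=\gamma$.

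Add a constant to $t$ so that $e_{N+1}=e_N$. By Newton's inequalities, $(n+1)e_{n+1}/e_n$ is non-increasing in $n$. Therefore $e_n\leq e_N$ for all $n$, and $e_{n+1}\leq e_n/2$ for $n\geq2N+1$. This gives $\prod_i(1+e^{t_i})=\sum_ne_n\leq(2N+3)e_N$, so that
$$\tr\Gamma\log\Gamma=\lambda\cdot t-\log e_N\leq\sum_i\big(\lambda_it_i-\log(1+e^{t_i})\big)+\log(2N+3).$$
Each term of the sum is at most $s(\lambda_i)$.

For $i\neq j$, define $e_n'$ like $e_n$ with the indices $i,j$ omitted. The inequality $e'_{N-2}e'_N\leq(e'_{N-1})^2$ says that the events $i\in I$ and $j\in I$ are negatively correlated. Hence
$$\rho^{(2)}_\Gamma(x,y)\leq\sum_{i<j}\lambda_i\lambda_j|u_i(x)u_j(y)-u_j(x)u_i(y)|^2,$$
and the right side equals $\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2$.
\end{proof}

\begin{prop}[Trial states]\label{prop:trial}
Let $\nu_N\geq0$ be uniformly bounded and supported in a fixed ball, with $\int\nu_N=\hbar^dN$. Let $\tilde\nu_N=\nu_N*\phi_\sigma$. There are states $\Gamma_N$ such that
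\begin{gather}
\hbar^d\Big(\tr(\Pi^2+V)\Gamma_N^{(1)}+\frac1\beta\tr\Gamma_N\log\Gamma_N\Big)\leq\int\big(F(\nu_N)+V\nu_N\big)+o(1),\label{eq:trial1}\\
\hbar^{2d}\rho^{(2)}_{\Gamma_N}\leq\Big(1+\frac1N\Big)\tilde\nu_N\otimes\tilde\nu_N,\qquad q_{\Gamma_N}(y)\leq C\min\Big(1,\frac{|y|^2}{\hbar^2}\Big).\label{eq:trial2}
\end{gather}
For every even $u\geq-\Lambda$, they satisfy
\begin{equation}\label{eq:trial3}
\hbar^d\,\frac{N-1}2\int uq_{\Gamma_N}\leq\frac{1+1/N}{2\hbar^dN}D_u(\tilde\nu_N)+\hbar^d\Lambda.
\end{equation}
\end{prop}

\begin{proof}
Let $b(z)=n_{\nu_N(x)}(p+A(x))$ and $\gamma=\Op(b)$. Then $\|\gamma\|<1$, $\tr\gamma=N$ and $\hbar^d\rho_\gamma=\tilde\nu_N$. Since $n_t$ is even, \eqref{eq:Pi} gives
$$\hbar^d\tr\Pi^2\gamma=\int\big(|p+A|^2+\|r_z\|^2\big)b\id z=\int|p+A|^2b\id z+o(1)\leq C.$$
We also have $\int V\tilde\nu_N=\int V\nu_N+o(1)$, as $V\in L^1_\loc$. By~\eqref{eq:BL}, the quantity $\hbar^d\tr((\Pi^2+V)\gamma+\beta^{-1}s(\gamma))$ is thus bounded by the right side of~\eqref{eq:trial1}.

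Keep the first $M$ eigenvalues of $\gamma$ and multiply them by the factor $c_M\geq1$ which restores the trace. Call the result $\gamma_M$. When $M\to\infty$ at fixed $N$, we have $c_M\to1$, the kinetic and potential energies converge, and $\limsup\tr s(\gamma_M)\leq\tr s(\gamma)$ by Fatou's lemma. Lemma~\ref{lem:Lieb}, applied to $\gamma_M$ with $M$ large, gives~\eqref{eq:trial1} and the first bound in~\eqref{eq:trial2}. The two sides of that bound have integrals differing by $2N\hbar^{2d}$, which implies~\eqref{eq:trial3}.

Let $\lambda_i,u_i$ be the eigenvalues and eigenfunctions of $\gamma_M$. The bound on $\rho^{(2)}$ in Lemma~\ref{lem:Lieb} is a Gram determinant, hence
$$\rho^{(2)}_{\Gamma_N}(x,x+y)\leq\rho_{\gamma_M}(x)\sum_i\lambda_i|u_i(x+y)-u_i(x)|^2.$$
Now $\rho_{\gamma_M}\leq C\hbar^{-d}$ and $\tr(-\hbar^2\Delta)\gamma_M\leq2\tr(\Pi^2+|A|^2)\gamma_M\leq C\hbar^{-d}$. Integrating over $x$ gives the bound on $q_{\Gamma_N}$.
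\end{proof}

\begin{rem}[Truncation]\label{rem:trunc}
In the upper bounds it suffices to consider bounded densities of compact support. Indeed, let $\nu$ have mass $\rho$ and finite free energy. Choose $c>0$ and a bounded set $E\subset\{c\leq\nu\leq1/c\}$ of positive measure. Put $\nu^R=\nu\one(|x|\leq R,\ \nu\leq R)+\delta_R\one_E$, where $\delta_R\to0$ restores the mass. Then $\nu^R\leq2\nu$ for large $R$, and $\nu^R\to\nu$ in $L^1$. By dominated convergence the free energies converge, both for $\mathcal{E}_{\rm TF}$ and for the functional in~\eqref{eq:LDA}. In the latter case we can further average over small cubes, and assume that $\nu=\sum_it_i\one_{Q_i}$ for finitely many disjoint cubes $Q_i$ and $t_i>0$.
\end{rem}

\section{Proof of Theorem~\ref{thm:entropy}: conditioning on a few particles}\label{sec:entropy}

Let $S(\Gamma)=-\tr\Gamma\log\Gamma$ and $\mathcal{H}(\gamma,\gamma')=\tr\gamma(\log\gamma-\log\gamma')$. We use three standard facts. The entropy $S$ is subadditive. The relative entropy $\mathcal{H}$ does not increase under completely positive trace-preserving maps~\cite{Lindblad}. Finally, every fermionic state satisfies~\cite{BLS}
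\begin{equation}\label{eq:QF}
\tr\Gamma\log\Gamma\geq\tr s(\Gamma^{(1)}).
\end{equation}

Given $\Gamma$, let $Z_1,\dots,Z_N$ be exchangeable random points of $\R^{2d}$ such that $(Z_1,\dots,Z_k)$ has the density $\zeta_k=\hbar^{-dk}\frac{(N-k)!}{N!}m^{(k)}_\Gamma$. For $1\leq k<N$ we introduce the random function
$$M_k(z)=\frac{m^{(k+1)}_\Gamma(Z_1,\dots,Z_k,z)}{m^{(k)}_\Gamma(Z_1,\dots,Z_k)}.$$
The conditional density of $Z_{k+1}$ given $Z_1,\dots,Z_k$ is $M_k/(\hbar^d(N-k))$.

Let $(C_\alpha)$ be a finite Borel partition of $(\R^{2d})^k$, and let $\pi_\alpha$ be the probability that $(Z_1,\dots,Z_k)\in C_\alpha$. When $\pi_\alpha>0$, define a state of $N-k$ fermions by
$$\pi_\alpha\Gamma_\alpha=\tr_{1,\dots,k}\big((E_\alpha\otimes\one)\Gamma\big),\qquad E_\alpha=\hbar^{-dk}\int_{C_\alpha}P_{z_1}\otimes\cdots\otimes P_{z_k}.$$
Since $\sum_\alpha E_\alpha=\one$, the operators $\gamma_\alpha=\Gamma^{(1)}_\alpha$ satisfy
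\begin{equation}\label{eq:mean}
\sum_\alpha\pi_\alpha\gamma_\alpha=\Big(1-\frac kN\Big)\Gamma^{(1)},\qquad m_{\gamma_\alpha}=\E\big[M_k\,\big|\,(Z_1,\dots,Z_k)\in C_\alpha\big].
\end{equation}
As the partition is arbitrary, we have $0\leq M_k\leq1$ almost surely.

\begin{lem}[Cost of the measurement]\label{lem:cond}
If $S(\Gamma^{(1)}/N)<\infty$, then
$$\tr\Gamma\log\Gamma\geq\sum_\alpha\pi_\alpha\tr s(\gamma_\alpha)-k\,S(\Gamma^{(1)}/N).$$
\end{lem}

\begin{proof}
Let $\Gamma'$ and $\Gamma''$ be the reduced states, of trace one, of the first $k$ and of the last $N-k$ particles. By subadditivity, all the entropies are finite and $S(\Gamma')\leq kS(\Gamma^{(1)}/N)$. The measurement $(E_\alpha)$ of the first $k$ particles maps $\Gamma$ to $\bigoplus\pi_\alpha\Gamma_\alpha$ and $\Gamma'\otimes\Gamma''$ to $\bigoplus\pi_\alpha\Gamma''$. Since $\sum\pi_\alpha\Gamma_\alpha=\Gamma''$, the monotonicity of $\mathcal{H}$ gives
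\begin{align*}
S(\Gamma')+S(\Gamma'')-S(\Gamma)&=\mathcal{H}(\Gamma,\Gamma'\otimes\Gamma'')\\
&\geq\sum_\alpha\pi_\alpha\mathcal{H}(\Gamma_\alpha,\Gamma'')=S(\Gamma'')-\sum_\alpha\pi_\alpha S(\Gamma_\alpha).
\end{align*}
It remains to apply~\eqref{eq:QF} to each $\Gamma_\alpha$.
\end{proof}

For a sequence $(\Gamma_N)$, we write $\pi_{N,\alpha}$ and $m_{N,\alpha}$ for the corresponding $\pi_\alpha$ and $m_{\gamma_\alpha}$. The next lemma is a form of Doob's argument for the consistency of Bayes estimates~\cite{Doob}.

\begin{lem}[The measurement resolves $\cP$]\label{lem:Doob}
Let $(\Gamma_N)$ have the de Finetti measure $\cP$. For every $n$ there are a finite partition $(C_\alpha)$ of $(\R^{2d})^n$, numbers $\pi_\alpha$ and functions $m_\alpha\in\cK$, all independent of $N$, such that $\pi_{N,\alpha}\to\pi_\alpha$, and $m_{N,\alpha}\rightharpoonup m_\alpha$ weakly-$*$ whenever $\pi_\alpha>0$. The measures $\cP_n=\sum_\alpha\pi_\alpha\delta_{m_\alpha}$ have the same barycenter as $\cP$, and they converge weakly to $\cP$ as $n\to\infty$.
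\end{lem}

\begin{proof}
Enumerate the dyadic cubes $B_1,B_2,\dots$ of $\R^{2d}$. The topology of $\cK$ is given by $\mathrm{dist}(m,m')=\sum_i2^{-i}|\int_{B_i}(m-m')|$. Let $\Omega_0,\dots,\Omega_l$ be the partition generated by $B_1,\dots,B_n$, where $\Omega_0$ is the only unbounded set. Put $\theta_j(m)=\rho^{-1}\int_{\Omega_j}m$ for $j\geq1$, and $\theta_0=1-\sum_{j\geq1}\theta_j\geq0$. For $\alpha\in\{0,\dots,l\}^n$, let $C_\alpha=\prod_i\Omega_{\alpha_i}$ and $\theta_\alpha=\prod_i\theta_{\alpha_i}$. Expanding $\one_{\Omega_0}=1-\sum_{j\geq1}\one_{\Omega_j}$ and using the definition of $\cP$, we find
$$\pi_{N,\alpha}\to\int\theta_\alpha(m)\id\cP(m)=:\pi_\alpha,\qquad\pi_{N,\alpha}m_{N,\alpha}\rightharpoonup\int\theta_\alpha(m)\,m\id\cP(m)=:\pi_\alpha m_\alpha.$$
We set $m_\alpha=0$ if $\pi_\alpha=0$.

Now draw $m$ according to $\cP$, and then $\alpha_1,\dots,\alpha_n$ independently with law $(\theta_j(m))_j$. Then $m_\alpha=\E[m|\alpha]$ has the law $\cP_n$. For $i\leq n$, the fraction of the indices $j$ with $\Omega_{\alpha_j}\subset B_i$ approximates $\rho^{-1}\int_{B_i}m$ with mean square error at most $1/(4n)$. The conditional expectation does at least as well. Hence $\E\,\mathrm{dist}(m,m_\alpha)\leq\rho/(2\sqrt n)+\rho2^{-n}$, which tends to $0$.
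\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Write $m_N=m^{(1)}_{\Gamma_N}$. We may assume $s_\infty<\infty$. Then $\int|s(m_N)|$ is bounded for large $N$, and~\eqref{eq:BL} gives $S(\Gamma_N^{(1)}/N)\leq\log N+C$. Fix $n$ and use the partition of Lemma~\ref{lem:Doob}. By Lemma~\ref{lem:cond} and~\eqref{eq:BL},
$$\hbar^d\tr\Gamma_N\log\Gamma_N\geq\sum_\alpha\pi_{N,\alpha}\int s(m_{N,\alpha})\id z-o(1).$$
In the region $|z|>R$ we use $\sum_\alpha\pi_{N,\alpha}s(m_{N,\alpha})\geq s((1-\eps)m_N)$, with $\eps=n/N$. The function $|s|$ is subadditive and symmetric about $1/2$, so
$$|s((1-\eps)t)|\leq|s(t)|+|s(\eps t)|\leq(1+\eps)|s(t)|+\eps(1-\log\eps)t.$$
On the other hand, $m\mapsto\int_{|z|\leq R}s(m)$ is bounded, convex and weakly-$*$ lower semi-continuous. Therefore
$$\liminf_{N\to\infty}\hbar^d\tr\Gamma_N\log\Gamma_N\geq\int_\cK\int_{|z|\leq R}s(m)\id z\id\cP_n(m)-\limsup_{N\to\infty}\int_{|z|>R}|s(m_N)|.$$
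We let $n\to\infty$, using the lower semi-continuity again, and then $R\to\infty$. This proves~\eqref{eq:entropy}. For the last assertion, \eqref{eq:Young} gives $|s(m_N)|\leq t|z|^am_N+e^{-t|z|^a}$. Hence $s_\infty\leq Ct$ for every $t>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:MF}}\label{sec:MF}

Under~\eqref{eq:H}, a bound on the energy need not imply $s_\infty=0$. We therefore keep the entropy together with the one-body energy, and set
$$h=\Pi^2+V_+,\qquad\cF(\Gamma)=\tr h\Gamma^{(1)}+\beta^{-1}\tr\Gamma\log\Gamma.$$

\subsection{Lower bound without interaction}
The diamagnetic and Golden-Thompson inequalities~\cite{Simon} give
\begin{equation}\label{eq:GT}
\hbar^d\tr e^{-th}\leq\int e^{-t\hcl}\id z<\infty\qquad\text{for }t\geq\beta_0.
\end{equation}
Let $g=e^{-\beta\hcl}$ and $g_N(z)=\langle f_z,e^{-\beta h}f_z\rangle>0$. Then
\begin{equation}\label{eq:gN}
g_N\to g\quad\text{strongly in }L^1(\R^{2d}).
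\end{equation}
Indeed, $g_N\geq e^{-\beta\langle f_z,hf_z\rangle}$ by Jensen's inequality, and $\langle f_z,hf_z\rangle\to\hcl$ locally in measure by~\eqref{eq:Pi}. Thus $\int(g-g_N)_+\to0$, while $\int g_N\leq\int g$ by~\eqref{eq:GT}.

For $\Omega\subset\R^{2d}$, $0<u\in L^1(\Omega)$ and $0\leq m\leq1$, we define
$$J(m|u)=\int_\Omega\big(s(m)-m\log u\big)\id z.$$
The integrand is at least $-u$, by~\eqref{eq:Young}. The same inequality with $c=-\beta_0\hcl$ shows that $J(m|g)$ is finite exactly when $\int\hcl m$ is. In that case $J(m|g)=\beta\int\hcl m+\int s(m)$.

\begin{lem}[Lower semi-continuity]\label{lem:lsc}
Let $u_n\to u$ in $L^1(\Omega)$, with $u_n,u>0$. Let $0\leq m_n\leq1$ satisfy $J(m_n|u_n)\leq C$. Then $(m_n)$ is weakly precompact in $L^1(\Omega)$. If $m_n\rightharpoonup m$, then
$$\liminf_{n\to\infty}\Big(J(m_n|u_n)-2\|m_n-m\|^2_{L^2}\Big)\geq J(m|u).$$
\end{lem}

\begin{proof}
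Taking $c=\log u_n+\lambda\one_E$ in~\eqref{eq:Young}, we get $\lambda\int_Em_n\leq C+e^\lambda\int_Eu_n$ for all $E$ and $\lambda>0$. So $(m_n)$ is bounded in $L^1$ and tight, which proves the first claim.

For the second one we may assume that $u_n\to u$ almost everywhere. By Egorov's theorem, $\Omega$ is exhausted, up to a null set, by bounded sets $K$ on which $\log u$ is bounded and $\log u_n\to\log u$ uniformly. Since $s''\geq4$, the function $t\mapsto s(t)-2(t-m(z))^2$ is convex. Hence the contribution of $K$ has lower limit at least $\int_K(s(m)-m\log u)$. The contribution of $\Omega\setminus K$ is at least $-\int_{\Omega\setminus K}(u_n+2m_n+2m)$, which tends to $-\int_{\Omega\setminus K}(u+4m)$. We conclude by letting $K$ increase.
\end{proof}

The quadratic form $\Var(\gamma)=\hbar^d\tr\gamma^2-\int m_\gamma^2$ is non-negative on self-adjoint Hilbert-Schmidt operators, hence convex. The following is our main estimate.

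\begin{prop}\label{prop:key}
For $1\leq k<N$ and every state with $\tr h\Gamma^{(1)}<\infty$,
$$\beta\hbar^d\cF(\Gamma)\geq\E\,J(M_k|g_N)+\frac12\Big(1-\frac kN\Big)^2\Var(\Gamma^{(1)})-Ck\,\frac{\log N}N.$$
\end{prop}

\begin{proof}
Let $0\leq\gamma\leq1$ be of trace class with $\tr h\gamma<\infty$. Apply the monotonicity of $\mathcal{H}$ to the measurement $(\Op(\one_E))_E$ associated with a finite partition of $\R^{2d}$, and take the supremum over partitions (compare~\cite[Section~7]{LNR}). This gives
$$\hbar^d\mathcal{H}(\gamma,e^{-\beta h})\geq\int m_\gamma\log\frac{m_\gamma}{g_N}\id z.$$
Adding~\eqref{eq:BL} for the convex function $(1-t)\log(1-t)-t^2/2$, we obtain
\begin{equation}\label{eq:onebody}
\hbar^d\big(\beta\tr h\gamma+\tr s(\gamma)\big)\geq J(m_\gamma|g_N)+\tfrac12\Var(\gamma).
\end{equation}

Now take a finite partition of $(\R^{2d})^k$. By Lemma~\ref{lem:cond} and~\eqref{eq:mean},
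$$\beta\cF(\Gamma)\geq\sum_\alpha\pi_\alpha\big(\beta\tr h\gamma_\alpha+\tr s(\gamma_\alpha)\big)+k\Big(\frac\beta N\tr h\Gamma^{(1)}-S(\Gamma^{(1)}/N)\Big).$$
The last bracket is at least $-\log\tr e^{-\beta h}\geq-C\log N$. We apply~\eqref{eq:onebody} to each $\gamma_\alpha$ and use the convexity of $\Var$. This proves the claim with $M_k$ replaced by its conditional expectation on the partition. Finally, we let the partitions increase to the Borel $\sigma$-algebra, and use martingale convergence and Fatou's lemma.
\end{proof}

In the rest of the paper, for lower bounds, we use the notation
$$\gamma_N=\Gamma_N^{(1)},\qquad m_N=m^{(1)}_{\Gamma_N},\qquad\nu_N=\hbar^d\rho_{\Gamma_N},\qquad q_N=q_{\Gamma_N}.$$
Suppose that $\tr h\gamma_N\leq CN$ and that $(\Gamma_N)$ has the de Finetti measure $\cP$. Fix $k\geq n$. Let $\alpha$ be the random label of the cell of Lemma~\ref{lem:Doob} which contains $(Z_1,\dots,Z_n)$. By exchangeability, $\overline M:=\E[M_k|\alpha]=\frac{N-k}{N-n}m_{N,\alpha}$. Since $s''\geq4$, Jensen's inequality gives
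$$\E\big[J(M_k|g_N)-2\|M_k-m_\alpha\|_{L^2}^2\big]\geq\E\big[J(\overline M|g_N)-2\|\overline M-m_\alpha\|_{L^2}^2\big].$$
The quantity inside the last expectation is bounded from below, so the cells with $\pi_\alpha=0$ can be discarded. On the other cells it is also bounded from above, by Proposition~\ref{prop:key}, and Lemma~\ref{lem:lsc} applies. We conclude that
\begin{multline}\label{eq:master}
\liminf_{N\to\infty}\Big(\beta\hbar^d\cF(\Gamma_N)-2\,\E\|M_k-m_\alpha\|^2_{L^2}-\frac12\Var(\gamma_N)\Big)\\
\geq\int J(m|g)\id\cP_n(m).
\end{multline}
The function $J(\cdot|g)$ is bounded from below and lower semi-continuous on $\cK$. Letting $n\to\infty$ therefore gives
\begin{equation}\label{eq:free_liminf}
\liminf_{N\to\infty}\beta\hbar^d\cF(\Gamma_N)\geq\liminf_{n\to\infty}\int J(m|g)\id\cP_n\geq\int J(m|g)\id\cP.
\end{equation}

\subsection{Convergence of the free energy}\label{sec:energy}
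Let $\nu$ be bounded and of compact support, with mass $\rho$. We apply Proposition~\ref{prop:trial} to the densities $(\hbar^dN/\rho)\nu$, with $u=\max(w,-\Lambda)\in L^1_\loc$. Letting $N\to\infty$ and then $\Lambda\to\infty$ yields $\limsup\hbar^d\ecan\leq\mathcal{E}_{\rm TF}(\nu)$. By Remark~\ref{rem:trunc},
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\hbar^d\ecan(\hbar,N)\leq\inf_{\int\nu=\rho}\mathcal{E}_{\rm TF}(\nu)\leq\evla<\infty.
\end{equation}

For the lower bound we use the magnetic Lieb-Thirring inequality~\cite[Chapter~4]{LieSei},
$$\int(\hbar^d\rho_\gamma)^{1+2/d}\leq C\hbar^d\tr\Pi^2\gamma\qquad\text{for }0\leq\gamma\leq1.$$
It gives
\begin{equation}\label{eq:LT}
\|\nu_N\|_{L^{1+2/d}}+\|q_N\|_{L^{1+2/d}}\leq C\big(\hbar^d\tr\Pi^2\gamma_N\big)^{\frac d{d+2}}.
\end{equation}
For $q_N$, one applies it to the other $N-1$ particles at fixed $x_2$ and averages over $x_2$. Next, \eqref{eq:QF}, \eqref{eq:GT} and~\eqref{eq:onebody} at the inverse temperature $\beta_0$ imply
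\begin{equation}\label{eq:coercive}
\cF(\Gamma_N)\geq(1-\beta_0/\beta)\tr h\gamma_N-CN.
\end{equation}
By~\eqref{eq:LT}, the terms containing $V_-$ and $w_-$ are sublinear in the kinetic energy. Hence $\ecan\geq-CN$, and any sequence with $\Ecan(\Gamma_N)\leq CN$ satisfies $\tr h\gamma_N\leq CN$.

Consider such a sequence, with de Finetti measure $\cP$, and let $\overline m=\int m\id\cP$. By~\eqref{eq:QF} and~\eqref{eq:onebody}, $J(m_N|g_N)$ is bounded, so $(m_N)$ is tight by Lemma~\ref{lem:lsc}. All the Husimi functions therefore converge weakly in $L^1$, and $\int m=\rho$ for $\cP$-almost every $m$. In particular $\nu_N*\phi_\sigma$ and $q_N*\phi_\sigma*\phi_\sigma$ converge weakly in $L^1$. Together with~\eqref{eq:LT} this shows that, weakly in $L^1\cap L^{1+2/d}$,
$$\nu_N\rightharpoonup\rho_{\overline m},\qquad q_N\rightharpoonup\rho^{-2}\int\rho_m*\rho_m(-\cdot)\id\cP(m).$$
The terms with $V_-$ and $w_-$ thus converge. The term with $w_+$ is lower semi-continuous, as one sees by truncating $w_+$. With~\eqref{eq:free_liminf} we obtain
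\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\hbar^d\Ecan(\Gamma_N)\geq\int\Evla(m)\id\cP(m)\geq\evla.
\end{equation}
For sequences satisfying~\eqref{eq:approx}, the bounds~\eqref{eq:upper} and~\eqref{eq:lower} prove~\eqref{eq:limit} and $\cP(\cM)=1$. They also force
\begin{equation}\label{eq:saturation}
\beta\hbar^d\cF(\Gamma_N)\to\int J(m|g)\id\cP(m).
\end{equation}

\subsection{Convergence of states}
In this subsection $(\Gamma_N)$ satisfies~\eqref{eq:approx}.

\subsubsection{The Husimi functions}
Let $\delta_n=\int J(m|g)\id(\cP-\cP_n)$. By~\eqref{eq:master} and~\eqref{eq:saturation}, for every $k\geq n$,
$$\limsup_{N\to\infty}\Big(2\,\E\|M_k-m_\alpha\|_{L^2}^2+\frac12\Var(\gamma_N)\Big)\leq\delta_n.$$
In particular $\delta_n\geq0$, so $\delta_n\to0$ by~\eqref{eq:free_liminf}, and $\Var(\gamma_N)\to0$. Splitting $\R^{2d}$ into a ball $K$ and its complement, we find
$$\limsup_{N\to\infty}\E\|M_k-m_\alpha\|_{L^1}\leq\eps_n:=\inf_K\Big(\sqrt{|K|\delta_n}+2\int_{K^c}\overline m\Big),$$
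where $\eps_n\to0$. Since $\zeta_{k+1}=\zeta_kM_k/(\hbar^d(N-k))$, this means that
$$\limsup_{N\to\infty}\big\|\zeta_{k+1}-\zeta_k\otimes(m_\alpha/\rho)\big\|_{L^1}\leq\eps_n/\rho,$$
with $\alpha$ viewed as a function of the first $n$ variables. We use this for $k=n,\dots,n+j-1$, and then integrate out the first $n$ variables. The result is
$$\limsup_{N\to\infty}\Big\|m^{(j)}_{\Gamma_N}-\int m^{\otimes j}\id\cP_n(m)\Big\|_{L^1}\leq j\rho^{j-1}\eps_n.$$
As $n$ is arbitrary, $m^{(j)}_{\Gamma_N}$ is a Cauchy sequence in $L^1$. This proves~\eqref{eq:cv_husimi}.

\subsubsection{The entropy and the density}
The inequality~\eqref{eq:free_liminf} holds for our sequence with $\beta$ replaced by any $\beta'>\beta_0$. Taking $\beta'$ on both sides of $\beta$ and comparing with~\eqref{eq:saturation}, we obtain~\eqref{eq:cv_entropy} and $\hbar^d\tr h\gamma_N\to\int\hcl\overline m$. Since $\liminf\int V_+\nu_N\geq\int V_+\rho_{\overline m}$, it follows that
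\begin{equation}\label{eq:kinetic}
\limsup_{N\to\infty}\hbar^d\tr\Pi^2\gamma_N\leq\int|p+A|^2\,\overline m\id z.
\end{equation}

Let $\gamma_N'=\Op(m_N)$. We have $\hbar^d\tr(\gamma_N')^2\leq\int m_N^2=\hbar^d\tr\gamma_N\gamma_N'$. Hence $\hbar^d\|\gamma_N-\gamma_N'\|_{\gS^2}^2\leq\Var(\gamma_N)\to0$. Let $K$ be a ball and $B=\Op(\one_K)$, so that $0\leq B\leq1$ and $\hbar^d\tr B=|K|$. By the Cauchy-Schwarz inequality, $\|B(\gamma_N-\gamma_N')\|_{\gS^1}=o(N)$ and
$$\|\gamma_N-\gamma_N'\|_{\gS^1}\leq o(N)+\sqrt{N\tr(1-B)\gamma_N}+\sqrt{N\tr(1-B)\gamma_N'}.$$
Both traces, multiplied by $\hbar^d$, tend to $\int_{K^c}\overline m$. Thus $\|\gamma_N-\gamma_N'\|_{\gS^1}=o(N)$, and $\nu_N-\rho_{m_N}*\phi_\sigma\to0$ in $L^1$. By~\eqref{eq:cv_husimi}, $\nu_N\to\rho_{\overline m}$ in $L^1$.

To reach the exponent $1+2/d$, note that~\eqref{eq:Pi} gives
$$\Pi B=\Op\big((p+A)\one_K\big)+R,\qquad\hbar^d\|R\|^2_{\gS^2}\leq\int_K\|r_z\|^2\id z\to0.$$
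Hence $[\Pi,B]=R-R^*$ is negligible. Using $(1-B)^2\leq1-B$, and then~\eqref{eq:Pi} and~\eqref{eq:kinetic}, we get
\begin{multline*}
\limsup_{N\to\infty}\hbar^d\|\Pi(1-B)\gamma_N^{1/2}\|^2_{\gS^2}\\
\leq\limsup_{N\to\infty}\Big(\hbar^d\tr\Pi^2\gamma_N-\int_K\|\gamma_N^{1/2}\Pi f_z\|^2\id z\Big)\leq\int_{K^c}|p+A|^2\,\overline m.
\end{multline*}
Now $\gamma_N\leq2B+2(1-B)\gamma_N(1-B)$ and $2\hbar^d\rho_B\leq C_K$. The Lieb-Thirring inequality shows that $\limsup_N\|(\nu_N-C_K)_+\|_{L^{1+2/d}}$ tends to $0$ as $K$ grows. Together with the convergence in $L^1$, this proves~\eqref{eq:cv_density}.

\subsubsection{The converse statement}
Let $m\in\cM$. Take the trial states associated with the truncations $(\rho_m)^R$ of Remark~\ref{rem:trunc}, with $R\to\infty$ slowly enough. They satisfy~\eqref{eq:approx}, and~\eqref{eq:trial2} implies $\hbar^{2d}\rho^{(2)}_{\Gamma_N}\to\rho_m^{\otimes2}$ in $L^1$. The de Finetti measure $\cP$ of any subsequence is therefore carried by $\cM$ and satisfies $\int\rho_{m'}^{\otimes2}\id\cP(m')=\rho_m^{\otimes2}$. Hence $\rho_{m'}=\rho_m$ almost surely. Two minimizers with the same density coincide, by the strict convexity of $s$, so $\cP=\delta_m$. Since $\Ecan$ is convex, mixing these states gives all finitely supported measures on $\cM$. A diagonal argument gives the others. This completes the proof of Theorem~\ref{thm:MF}.\qed

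\section{Proof of Theorem~\ref{thm:short}}\label{sec:short}

We put $\ell=N^{-\eta}$ and $u_\ell=\ell^{-d}u(\cdot/\ell)$, so that $w_N=w_\ell$.

\subsection{Case $\eta>1/d$}
For the trial states of Proposition~\ref{prop:trial}, the bound~\eqref{eq:trial2} gives
$$\int w_\ell\,q_{\Gamma_N}\leq C\int w(y)\min\big(1,\ell^2|y|^2/\hbar^2\big)\id y\to0.$$
This proves the upper bound. Since $w\geq0$, the lower bound follows from Theorem~\ref{thm:MF} and~\eqref{eq:upper} for $w=0$. For the same reason, a sequence satisfying~\eqref{eq:approx} also satisfies it for $w=0$, which gives the convergence of states.

\subsection{Preliminaries for $\eta\leq1/d$}
Let $\|u\|_*=\sup_x(1+|x|)^{d+a}|u(x)|$. By~\eqref{eq:S}, Young's inequality on $\Z^d$ and scaling,
\begin{equation}\label{eq:domination}
|D_{u_\ell}(\tau)|\leq C\|u\|_*D_{w_\ell}(\tau)
\end{equation}
for continuous $u$ and finite positive measures $\tau$. For $\tau=\sum_j\delta_{x_j}$, the expectation of $D_{u_\ell}(\tau)$ in $\Gamma_N$ is $N(N-1)\int u_\ell q_N+N\ell^{-d}u(0)$. As $\ell^{-d}\leq N$, the interaction energy is at least $-CN$.

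Let $\Ecan(\Gamma_N)\leq CN$. By~\eqref{eq:LT} and~\eqref{eq:coercive} we have $\tr h\gamma_N\leq CN$ and $\int w_\ell q_N\leq C$. Then~\eqref{eq:domination} gives
\begin{equation}\label{eq:apriori}
\Big|\int u_\ell\,q_N\Big|\leq C\|u\|_*\qquad\text{for all continuous }u.
\end{equation}
As in Section~\ref{sec:energy}, we may pass to a subsequence along which $\hbar^d\Ecan(\Gamma_N)$ converges, and $\nu_N$ and $\rho_{m_N}$ converge weakly in $L^1\cap L^{1+2/d}$ to some $\nu$ of mass $\rho$. We will show that
\begin{equation}\label{eq:dual}
\lim_{N\to\infty}\hbar^d\Ecan(\Gamma_N)\geq\int\big((b-V_-)\nu-\Phi^*(b-V_+)\big)\qquad\text{for all }b\in L^\infty(\R^d).
\end{equation}
Choose $b(x)$ optimally among the first $j$ terms of an enumeration of $\mathbb{Q}$. Since $\Phi^{**}=\Phi$, the right side increases to $\int(\Phi(\nu)+V\nu)$ as $j\to\infty$. The theorem therefore follows from~\eqref{eq:dual} and from the upper bound for the step functions $\sum_it_i\one_{Q_i}$ of Remark~\ref{rem:trunc}.

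\subsection{Case $0<\eta<1/d$}\label{sec:Kac}
Here we take $\sigma=\sqrt{\hbar\ell}$, so that $\hbar\ll\sigma\ll\ell$.

\subsubsection*{Step 1. Upper bound}
Let $\tau_i$ be bounded periodic profiles with means $t_i$. Apply Proposition~\ref{prop:trial} to $c_N\sum_i\one_{Q_i}\tau_i(\cdot/\ell)$, where $c_N\to1$ adjusts the mass. In~\eqref{eq:trial3} we take $u=w_\ell$ and $\Lambda=\ell^{-d}\|w\|_{L^\infty}=o(N)$. The convolution with $\phi_\sigma$ amounts to replacing $w$ by $w*\phi_{\sigma/\ell}*\phi_{\sigma/\ell}$, which tends to $w$ in $L^1$. Since the densities are bounded, this change and the boundaries of the $Q_i$ contribute $o(1)$. Averaging the periodic functions, we find
$$\limsup_{N\to\infty}\hbar^d\ecan\leq\sum_i\Big(|Q_i|\Big\langle F(\tau_i)+\frac1{2\rho}\tau_i(w*\tau_i)\Big\rangle+t_i\int_{Q_i}V\Big).$$
It remains to optimize over the $\tau_i$.

\subsubsection*{Step 2. Removing the correlations}
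Fix $0<\eps<1$. There is an even $v\in C_c^\infty$ such that $\|v-w\|_*\leq\eps$ and $D_v\geq D_w$ on positive measures. Indeed, by~\eqref{eq:domination}, it suffices to multiply a good approximation of $w$ by a number slightly larger than one. Let $Q=[0,L]^d$ and $\tilde v(x)=v(x)L^{-d}|Q\cap(Q+x)|$, with $L$ so large that $\|\tilde v-w\|_*\leq2\eps$. The Fourier transform of $\tilde v$ is integrable.

Let $X_j$ be the position component of $Z_j$. The law of $X_1-X_2$ is $q_N*\phi_\sigma*\phi_\sigma$, so~\eqref{eq:apriori} gives
\begin{equation}\label{eq:smear}
\Big|\int w_\ell\,q_N-\E\,\tilde v_\ell(X_1-X_2)\Big|\leq C\eps+o(1).
\end{equation}
We now measure $k=\lfloor\sqrt{N\ell^{-d}}\rfloor$ particles, and note that $\ell^{-d}\ll k\ll N/\log N$. For $\xi\in\R^d$ let
$$Y_j=e^{i\xi\cdot X_j},\qquad c=\E\,Y_1\overline{Y_2}\in[-1,1],\qquad Y=\E[Y_{k+1}|Z_1,\dots,Z_k].$$
Since $Y$ is also the conditional expectation of $(N-k)^{-1}\sum_{j>k}Y_j$, we have $\E|Y|^2\leq c+2/(N-k)$. Expanding $\E|Y-k^{-1}\sum_{j\leq k}Y_j|^2\geq0$ gives $\E|Y|^2\geq c-2/k$. We integrate against the Fourier transform of $\tilde v_\ell$ and obtain
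\begin{equation}\label{eq:decor}
\Big|\E\,\tilde v_\ell(X_1-X_2)-\frac{\E\,D_{\tilde v_\ell}(\rho_{M_k})}{\hbar^{2d}(N-k)^2}\Big|\leq\frac{C_{\tilde v}}{\ell^dk}\to0.
\end{equation}
Let $u_N=g_Ne^{\beta b(x)}$. Proposition~\ref{prop:key}, together with~\eqref{eq:smear} and~\eqref{eq:decor}, yields
\begin{multline}\label{eq:reduced}
\hbar^d\Ecan(\Gamma_N)\geq\E\Big[\frac1\beta J(M_k|u_N)+\frac1{2\rho}D_{\tilde v_\ell}(\rho_{M_k})\Big]\\
+\int(b-V_-)\nu-C\eps-o(1).
\end{multline}

\subsubsection*{Step 3. Localization}
We average over the position of a box, as in the sliding method of~\cite{CLY}. For a function $m$ on $\R^{2d}$, define $m^x(y,p)=m(x+\ell y,p)$ on $\Omega=Q\times\R^d$. By Fubini's theorem,
$$J(m|u_N)=L^{-d}\int J(m^x|u_N^x)\id x,\qquad D_{\tilde v_\ell}(\rho_m)=L^{-d}\int D_v(\rho_{m^x})\id x.$$
The expectation in~\eqref{eq:reduced} is thus at least $-\int\mathsf{P}(u_N^x)\id x$, where
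$$\mathsf{P}(u)=-L^{-d}\inf_{\substack{m\in L^1(\Omega)\\0\leq m\leq1}}\Big(\frac1\beta J(m|u)+\frac1{2\rho}D_v(\rho_m)\Big).$$
Since $D_v\geq0$, we have $0\leq\mathsf{P}(u)\leq\beta^{-1}L^{-d}\|u\|_{L^1(\Omega)}$. Moreover $D_v(\rho_m)$ is sequentially continuous for the weak topology of $L^1(\Omega)$. Applying Lemma~\ref{lem:lsc} to almost minimizers shows that $\mathsf{P}$ is upper semi-continuous on positive functions of $L^1(\Omega)$.

Let $\mu(x)=b(x)-V_+(x)$ and $u_\infty^x(y,p)=e^{-\beta(|p+A(x)|^2-\mu(x))}$. By~\eqref{eq:gN} and the continuity of translations, $\int\|u_N^x-u_\infty^x\|_{L^1(\Omega)}\id x\to0$. Passing to a dominated subsequence which converges for almost every $x$, we get from Fatou's lemma
$$\limsup_{N\to\infty}\int\mathsf{P}(u_N^x)\id x\leq\int\mathsf{P}(u_\infty^x)\id x.$$
By the definition of $F$,
$$\mathsf{P}(u_\infty^x)\leq L^{-d}\sup_{0\leq\tau\in L^1(Q)}\Big(\int_Q\big(\mu(x)\tau-F(\tau)\big)-\frac1{2\rho}D_v(\tau)\Big),$$
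and by truncation we may restrict the supremum to bounded $\tau$. Let $r$ be the range of $v$. Extend $\tau$ by zero to $[0,L+r)^d$, and then periodically. Different copies do not interact through $v$, and $D_v\geq D_w$ implies $\langle\tau(v*\tau)\rangle\geq\langle\tau(w*\tau)\rangle$. Hence
$$\mathsf{P}(u_\infty^x)\leq(1+r/L)^d\,\FK^*(\mu(x)).$$
We insert this in~\eqref{eq:reduced} and let $L\to\infty$, then $\eps\to0$. This proves~\eqref{eq:dual}.

\subsection{Case $\eta=1/d$}
The pair potential is now $w(x/\ell)$, and $\hbar/\ell\to\rho^{1/d}$.

\subsubsection*{Step 1. Upper bound}
Let $\nu=\sum_it_i\one_{Q_i}$. Fix $L$ large and put $R=L^{d/(d+a)}=o(L)$. In every cell of the lattice $\hbar(L+R)\Z^d$ contained in $Q_i$, we place a concentric box of side $\hbar L$ with $n_i=\lfloor t_i(L+R)^d\rfloor+1$ particles. For large $N$ the total number exceeds $N$, by at most $CNL^{-d}$. We remove the excess by emptying some boxes and lowering the occupation of at most one more.

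For each $n\leq\max n_i$, fix a state of finite rank with eigenfunctions in $C_c^\infty$, whose free energy for $H_{n,L}$ is within $1$ of the minimum. We rescale these states by $\hbar$ and put them in the boxes, with the gauge factor $e^{-i\overline A\cdot x/\hbar}$, where $\overline A$ is the mean of $A$ on the cell. The trial state is their antisymmetrized product. Its entropy and its one-body energy are the sums of those of the boxes.

Its density is at most $C_L\hbar^{-d}$. Replacing $A$ and $V$ by their means on the cells therefore costs $o(N)$ at fixed $L$. The cell average of $\hbar^d$ times the density is bounded uniformly in $N$ and $L$, and it is within $CL^{-d}+o(1)$ of $\nu$ in $L^1$. Inside a box, the rescaled pair potential tends uniformly to $U$. By~\eqref{eq:S}, the interaction of one box with all the others is at most $CL^{2d}R^{-d-2a}=o(L^d)$. Letting $N\to\infty$ and then $L\to\infty$, we obtain
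$$\limsup_{N\to\infty}\hbar^d\ecan\leq\int\big(\FI(\nu)+V\nu\big).$$

\subsubsection*{Step 2. Localization}
Let $Q$ be the centered open cube of side $L'=L+\sqrt L$. Choose $0\leq\chi\in C_c^\infty(Q)$ such that
$$\sum_{j\in\Z^d}\chi(\cdot-Lj)^2=1,\qquad\sum_{j\in\Z^d}|\nabla\chi(\cdot-Lj)|^2\leq\frac CL,$$
and put $\chi_x=\chi((\cdot-x)/\hbar)$. Let $\Xi_N(x)$ be the partition function, on the Fock space over $L^2(Q)$, for the pair potential $U$ and the Dirichlet operator
$$\big(-i\nabla_y+A(x+\hbar y)\big)^2+(V_+-b)(x+\hbar y).$$
Stability and the inequalities leading to~\eqref{eq:GT} give
\begin{equation}\label{eq:Xi}
0\leq\log\Xi_N(x)\leq C\int_Qe^{-\beta V_+(x+\hbar y)}\id y.
\end{equation}

When $x$ runs over a translate of $\hbar L\Z^d$, the map $\psi\mapsto(\chi_x\psi)_x$ is an isometry into $\bigoplus_xL^2(x+\hbar Q)$. It sends $\Gamma_N$ to a state with the same entropy. We insert this state in the Gibbs variational principle for the decoupled boxes, whose partition function is $\prod_x\Xi_N(x)$. Using the IMS formula and averaging over the translates, we find
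$$\cF(\Gamma_N)-\int b\rho_{\Gamma_N}+\frac{N-1}2\int(v^N)_\ell\,q_N+\frac{CN}L\geq-\frac1{\beta(\hbar L)^d}\int\log\Xi_N(x)\id x.$$
Here $v^N(y)=(U\theta)(\ell y/\hbar)$ and $\theta(y)=L^{-d}\int\chi^2(y')\chi^2(y'+y)\id y'$. We have $0\leq\theta\leq1$, and $\theta\to1$ locally uniformly as $L\to\infty$. Hence $\lim_L\limsup_N\|v^N-w\|_*=0$, and~\eqref{eq:apriori} gives
\begin{equation}\label{eq:critical}
\lim_{N\to\infty}\hbar^d\Ecan(\Gamma_N)\geq\int(b-V_-)\nu-\limsup_{N\to\infty}\int\frac{\log\Xi_N(x)}{\beta L^d}\id x-o_L(1).
\end{equation}

\subsubsection*{Step 3. The limit in one box}
Along a subsequence, for almost every $x$, we have $A(x+\hbar\,\cdot)\to A(x)$ in $L^2(Q)$ and $(b-V_+)(x+\hbar\,\cdot)\to\mu(x):=b(x)-V_+(x)$ in $L^1(Q)$. Fix such an $x$, and call $\lambda^N_{n,j}$ the $j$th eigenvalue of the $n$-particle Hamiltonian in $\Xi_N(x)$.

Let $\Psi_N$ be normalized $n$-particle functions of bounded energy. By the diamagnetic inequality $|\Psi_N|$ is bounded in $H^1_0$, hence in some $L^q$ with $q>2$. In addition $\nabla\Psi_N$ is bounded in $L^1$. So $(\Psi_N)$ is precompact in $L^2$. Along a convergent subsequence the magnetic gradients converge weakly, and Fatou's lemma applies to the potential. The limit is thus in $H^1_0$ and the energy is lower semi-continuous. We apply this to the span of the first $j$ eigenfunctions, and remove the constant $A(x)$ by a gauge transformation. The min-max principle gives
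$$\liminf_{N\to\infty}\lambda^N_{n,j}\geq\lambda_j(H_{n,L'})-\mu(x)n.$$
As in~\eqref{eq:Xi}, $\sum_{n,j}e^ne^{-\beta\lambda^N_{n,j}/2}\leq C_L$. Therefore $e^{-\beta\lambda^N_{n,j}}\leq C_L^2e^{-2n}j^{-2}$, which is summable, and Fatou's lemma gives
$$\limsup_{N\to\infty}\log\Xi_N(x)\leq\beta(L')^d\,\mathsf{p}_{L'}(\mu(x)).$$
The right side of~\eqref{eq:Xi} converges in $L^1(\mathrm{d}x)$, so Fatou's lemma also applies to the integral in~\eqref{eq:critical}. Finally we let $L\to\infty$, using~\eqref{eq:pressure} and the bound $\mathsf{p}_{L'}(\mu)\leq Ce^{\beta\mu}$. This proves~\eqref{eq:dual} and completes the proof of Theorem~\ref{thm:short}.\qed

\end{document}
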